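\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title{Period Criteria for Deep Sampling and Interpolation in the Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $\beta \in \mathbf{C}$ there is an infinite set $E \subseteq \mathbf{N}$, with infinite complement, which is both sampling and interpolating in Hedenmalm's deep zero problem. That is, the Taylor coefficients of $f$ indexed by $E$, together with those of the Fock translate $U_\beta f$ indexed by $\mathbf{N} \setminus E$, can be prescribed freely, and they determine $f$ stably in the Fock space. Hedenmalm had shown that both properties fail for the even and the odd integers. Our sets have period $6$, and our bounds are uniform in $\beta$. No smaller period works: for $\beta \neq 0$, both properties fail whenever the period is a prime power. An even number occurs as a period, for some $\beta \neq 0$, exactly when it is not a power of $2$. As a special case, the Hermite functions
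\[
\{h_j(x) : j \equiv 0,1 \bmod 6\} \cup \{h_j(x-1) : j \equiv 2,3,4,5 \bmod 6\}
\]
form a Riesz basis of $L^2(\mathbf{R})$.
\end{abstract}

\maketitle

\tableofcontents

\parskip 0.5em

\section{Introduction}

\subsection{Motivating question}

In 2022, Hedenmalm \cite{Hed} introduced \emph{deep zero problems}, in which one tries to recover a holomorphic function from infinitely many derivatives at a few points. His model problem takes place in the Fock space $\mathcal{F}$, the Hilbert space of entire functions with orthonormal basis $e_j(z) = z^j/\sqrt{j!}$, $j \in \mathbf{N} = \{0,1,2,\dots\}$. The \emph{Fock translations}
\[
U_\beta f(z) = e^{-\frac12|\beta|^2 + \bar\beta z} f(z-\beta)
\]
are unitary on $\mathcal{F}$. Given $E \subseteq \mathbf{N}$ and $\beta \in \mathbf{C}$, define $D_{E,\beta} \colon \mathcal{F} \to \ell^2(\mathbf{N})$ by
\begin{align} \label{eqn:D_def}
(D_{E,\beta} f)_j = \frac{1}{\sqrt{j!}}
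\begin{cases}
f^{(j)}(0) & \text{if } j \in E, \\
(U_\beta f)^{(j)}(0) & \text{if } j \notin E.
\end{cases}
\end{align}
Each order of differentiation is used once, at one of two points. Hedenmalm asks whether $D_{E,\beta}$ is injective, bounded below, or surjective. In these cases $E$ is called a \emph{uniqueness}, \emph{sampling}, or \emph{interpolating} set for $\beta$, respectively \cite[Problem 1.1, Definitions 1.2 and 1.3]{Hed}.

If $E$ or its complement is finite, all three questions reduce to the nonvanishing of a finite determinant. We call $E$ \emph{nontrivial} if both are infinite. Hedenmalm proved that for $\beta \neq 0$, the even integers and the odd integers are uniqueness sets, but are neither sampling nor interpolating. One might expect this failure to be typical. The data \eqref{eqn:D_def} have no redundancy, and no set of points is both sampling and interpolating for $\mathcal{F}$ in the usual sense \cite{Seip}. Taking $\beta$ small is of no obvious help, since $\|U_\beta - 1\| = 2$ for every $\beta \neq 0$.

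\begin{qtn} \label{qtn:main}
Given $\beta \neq 0$, is there a nontrivial sampling or interpolating set? What periods can such a set have?
\end{qtn}

The answer depends on the prime factorization of the period:
\begin{itemize}
\item For every $\beta$, some nontrivial set of period $6$ is both sampling and interpolating.
\item For every $\beta \neq 0$, a nontrivial set of prime power period is neither.
\end{itemize}

\subsection{Main results}

We call $E$ \emph{complete} for $\beta$ if it is both sampling and interpolating. A set \emph{has period $p$} if it is a union of residue classes modulo $p$. We do not require $p$ to be minimal.

\begin{thm}[Period six case] \label{thm:six}
Let $\beta \in \mathbf{C}$, let $\theta = \dist(\frac{\sqrt3}{2\pi}|\beta|^2, \mathbf{Z})$, and put
\[
r =
\begin{cases}
2 & \text{if } \theta < \frac13, \\
3 & \text{if } \theta = \frac13, \\
1 & \text{if } \theta > \frac13.
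\end{cases}
\]
Then every union of $r$ consecutive residue classes modulo $6$ is complete for $\beta$. Moreover, there is an absolute constant $c > 0$ such that for every $\beta$, some union $E$ of one, two, or three consecutive classes is complete and satisfies $\|D_{E,\beta} f\| \geq c\|f\|$ for all $f \in \mathcal{F}$.
\end{thm}

The threshold $\frac13$ is not an artifact of the proof. At $\theta = \frac13$, neither one class nor two consecutive classes are complete (Remark \ref{rem:sharp}).

\begin{thm}[Even period case] \label{thm:even}
For each odd prime $q$ there is $\delta > 0$ with the following property. If
\begin{align} \label{eqn:near_anti}
\big| e^{2i|\beta|^2 \sin(2\pi k/q)} + 1 \big| < \delta
\qquad \text{for } 1 \leq k \leq \tfrac{q-1}{2},
\end{align}
then every residue class modulo $2q$ is complete for $\beta$. The values of $|\beta|^2$ satisfying \eqref{eqn:near_anti} form an open set of positive density in $(0,\infty)$.
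\end{thm}

\begin{thm}[Prime power case] \label{thm:prime_power}
Let $\beta \neq 0$. Let $E$ be a nontrivial set which differs in finitely many elements from a set of prime power period. Then $E$ is neither sampling nor interpolating for $\beta$.
\end{thm}

Since $2,3,4,5$ are prime powers, the three theorems give

\begin{cor}
For every $\beta \neq 0$, the smallest period of a nontrivial complete set is $6$. An even number $p$ is a period of a nontrivial complete set for some $\beta \neq 0$ if and only if $p$ is not a power of $2$.
\end{cor}

We do not decide the odd periods which are not prime powers, the first being $15$.

For periodic sets, completeness carries over to other growth classes. For $f$ entire and $s \in \mathbf{R}$, set
\begin{align} \label{eqn:N_s}
N_s(f) = \sup_{z \in \mathbf{C}} |f(z)| e^{-\frac12|z|^2} (1+|z|)^s.
\end{align}
Let $\mathcal{S}$ (resp.\ $\mathcal{S}'$) consist of the $f$ with $N_s(f) < \infty$ for all $s$ (resp.\ for some $s$). These are the images of the Schwartz functions and the tempered distributions under the Bargmann transform.

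\begin{thm}[Schwartz and tempered case] \label{thm:Schwartz}
Suppose $E$ is periodic and complete for $\beta$. Then \eqref{eqn:D_def} defines a bijection from $\mathcal{S}$ onto the rapidly decreasing sequences, and from $\mathcal{S}'$ onto the sequences of polynomial growth.
\end{thm}

Finally, we translate Theorem \ref{thm:six} to the real line. Let $h_j$ be the orthonormal Hermite functions, with $h_0(x) = \pi^{-1/4} e^{-x^2/2}$. The Bargmann transform is a unitary map $L^2(\mathbf{R}) \to \mathcal{F}$ which sends $h_j(x-a)$ to $U_{a/\sqrt2}\, e_j$ for $a \in \mathbf{R}$ (see \cite{Folland}, up to normalization). The coordinates of $D_{E,\beta} f$ are the inner products of $f$ with $e_j$ for $j \in E$ and with $U_{-\beta} e_j$ for $j \notin E$. These vectors therefore form a Riesz basis exactly when $E$ is complete. Taking $\beta = -a/\sqrt2$, we obtain

\begin{cor}
For every $a \in \mathbf{R}$ there is a nontrivial set $E$ of period $6$ such that
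\[
\{h_j(x) : j \in E\} \cup \{h_j(x-a) : j \notin E\}
\]
is a Riesz basis of $L^2(\mathbf{R})$, with Riesz bounds independent of $a$. The set $E = \{j \equiv 0,1 \bmod 6\}$ gives a Riesz basis whenever $a^2 < \frac{4\pi}{3\sqrt3}$.
\end{cor}

\subsection{Previous work}

Seip's density theorems \cite{Seip} show that no set of points is both sampling and interpolating for $\mathcal{F}$. Brekke and Seip \cite{BS} proved the same when a bounded number of consecutive derivatives is used at each point. Borichev, Hartmann, Kellay, and Massaneda \cite{BHKM} did so for multiplicities tending to infinity. Theorem \ref{thm:six} shows that the situation changes once orders of differentiation may be skipped.

For the deep problem, Hedenmalm's negative result \cite[Theorem 1.5]{Hed} is the period $2$ case of Theorem \ref{thm:prime_power}. His proof inverts $D_{E,\beta}$ explicitly, by dividing by a cosine. Li, Liu, and Zhu \cite{LLZ} studied the uniqueness question for progressions of difference $d$. They related it to the linear independence of time-frequency shifts by $d$th roots of unity, and obtained uniqueness for $d \in \{2,3,4,6\}$, where these roots lie in a lattice. Theorem \ref{thm:even} gives uniqueness for $d = 10, 14, 22, \dots$, but only for the $\beta$ in \eqref{eqn:near_anti}. We know of no earlier example of a nontrivial sampling or interpolating set for any $\beta \neq 0$.

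When $E$ is a single class modulo $6$, the operator to be inverted is the Hofstadter operator of the triangular lattice, whose spectrum was computed numerically by Claro and Wannier \cite{CW}. The case $r = 1$ of Theorem \ref{thm:six} amounts to saying that zero lies in a spectral gap when the flux is strictly between $\frac13$ and $\frac23$. The anticommutation of magnetic translations at flux $\frac12$ is a standard device for such models, and we use it for Theorem \ref{thm:even}.

The proof of Theorem \ref{thm:prime_power} borrows three tools. The commutator identity for a pair of projections is from Avron, Seiler, and Simon \cite{ASS}. Traces supported on a conjugacy class of rotations appear in the work of Walters \cite{Walters} on noncommutative tori. The passage from operator norms to $\ell^1$ norms by polynomial growth goes back to Hulanicki \cite{Hul}; see \cite{GL} for its counterpart in time-frequency analysis. We prove the versions we need.

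\subsection{Notation, conventions, and terminology}

\subsubsection{General notation}

Inner products are linear in the first variable. For $|\zeta| = 1$, let $R_\zeta f(z) = f(\zeta z)$, so $R_\zeta e_j = \zeta^j e_j$. Direct computation gives
\begin{align} \label{eqn:commutation}
U_\alpha U_{\alpha'} = e^{-i \im(\alpha \overline{\alpha'})} U_{\alpha+\alpha'}
\qquad \text{and} \qquad
R_\zeta U_\alpha = U_{\bar\zeta\alpha} R_\zeta.
\end{align}
Given $E$ and $\beta$, let $P$ be the orthogonal projection onto the closed span of $\{e_j : j \in E\}$, and put
\[
W = R_{-1} U_\beta, \qquad P' = U_\beta^{-1} P U_\beta, \qquad \Delta = P - P'.
\]
By \eqref{eqn:commutation}, $W^2 = 1$. Thus $W$ is a self-adjoint unitary, and $P' = WPW$. We identify $\ell^2(\mathbf{N})$ with $\mathcal{F}$ through the basis $(e_j)$. Writing $D = D_{E,\beta}$, we then have
\begin{align} \label{eqn:D_formula}
D = P + (1-P)U_\beta
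\qquad \text{and} \qquad
D^*D = 1 + \Delta.
\end{align}
If $E$ has period $p$ and $\zeta = e^{2\pi i/p}$, then
\begin{align} \label{eqn:P_Fourier}
P = \sum_{k=0}^{p-1} \widehat{E}(k) R_\zeta^k,
\qquad \text{where} \qquad
\widehat{E}(k) = \frac1p \sum_{j \in E,\ j < p} \zeta^{-jk}.
\end{align}

\subsubsection{Ultrapowers} \label{subsubsec:ultra}

Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\mathbf{N}$. Give the space of bounded sequences in $\mathcal{F}$ the inner product $\lim_{\mathcal{U}} \langle v_n, w_n \rangle$, and divide by the null vectors. The resulting Hilbert space is the \emph{ultrapower} of $\mathcal{F}$. A bounded sequence of operators acts on it term by term, compatibly with sums, products, and adjoints. A convergent sequence of scalars acts by its limit. We use this only to turn approximate solutions of operator equations into exact ones.

\subsection{Outlines of proofs}

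Sampling and interpolation are each equivalent to $\|\Delta\| < 1$, and to a lower bound for $PWP$ on $\Ran P$ (Lemma \ref{lem:reduction}). For periodic $E$, these operators are finite linear combinations of unitaries which cover rigid motions of the plane. All of our arguments come from the structure of the resulting group of motions.

\subsubsection{Period six case (Theorem \ref{thm:six})}

Let $R$ be the rotation of order $6$. Then $R^6 = W^2 = 1$, and $(WR)^3$ is a scalar. By passing to an ultrapower, it suffices to show that $PWP$ has no kernel on $\Ran P$ in any Hilbert space with two such unitaries. We split a kernel vector into eigenvectors $v_a$ of $R$, and split each $Wv_a$ into eigenvectors again. This produces six positive semidefinite Gram matrices, indexed by $\mathbf{Z}/6\mathbf{Z}$. The group relations determine the arguments of their first two Fourier coefficients modulo $\pi$, and we play these constraints against positivity.

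\subsubsection{Even period case (Theorem \ref{thm:even})}

For a single class modulo $2q$, the operator $PWP$ is a multiple of a sum of Fock translations over a regular $2q$-gon. Under \eqref{eqn:near_anti}, translations in different directions almost anticommute, so the square of this sum is almost a sum of $q$ squares. These cannot vanish simultaneously, because $q$ is odd.

\subsubsection{Prime power case (Theorem \ref{thm:prime_power})}

The projections $P$ and $P'$ are built from rotations about $0$ and about $-\beta$. The group generated by these rotations moves $0$ only within $(1-\zeta)\beta\mathbf{Z}[\zeta]$. When $p$ is a prime power, $1-\zeta$ is not a unit, so the two centers lie in different orbits. A trace which sees only one orbit then distinguishes $P$ from $P'$, and this is impossible if $\|\Delta\| < 1$. For $p = 6$, the number $1-\zeta$ is a unit and the obstruction disappears.

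\subsubsection{Schwartz and tempered case (Theorem \ref{thm:Schwartz})}

We invert $D^*D = 1+\Delta$ by a Neumann series. Its $n$th term is exponentially small and moves mass by a distance $O(n)$, so the series converges against every polynomial weight.

\section{Period six case: proof of Theorem \ref{thm:six}}

\subsection{Reduction to a compression}

The following lemma holds for all $E$ and $\beta$.

\begin{lem} \label{lem:reduction}
The following are equivalent:
\begin{enumerate}
\item $E$ is sampling;
\item $E$ is interpolating;
\item $\|\Delta\| < 1$;
\item for some $0 < \varepsilon \leq 1$, one has $\|PWv\| \geq \varepsilon\|v\|$ for all $v \in \Ran P$.
\end{enumerate}
If \textup{(4)} holds, then $\|Df\|^2 \geq \frac12 \varepsilon^2 \|f\|^2$ for all $f \in \mathcal{F}$.
\end{lem}

\begin{proof}
With respect to $\mathcal{F} = \Ran P \oplus \Ker P$, write
\[
W = \begin{pmatrix} T & B \\ B^* & T' \end{pmatrix},
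\qquad \text{so that} \qquad
D = \begin{pmatrix} 1 & 0 \\ 0 & R_{-1} \end{pmatrix} \begin{pmatrix} 1 & 0 \\ B^* & T' \end{pmatrix}.
\]
If $D$ is bounded below or surjective, then so is $T'$. Since $T'$ is self-adjoint, either property makes $T'$ invertible, and then $D$ is invertible. Thus (1) and (2) are both equivalent to the invertibility of $T'$.

From $W^2 = 1$ we get $T^2 = 1 - BB^*$ and $(T')^2 = 1 - B^*B$. Also $\|\Delta\| = \|PW - WP\| = \|B\|$. Hence $T'$ is invertible if and only if $\|\Delta\| < 1$, and the inequality in (4) is equivalent to $\|\Delta\|^2 \leq 1 - \varepsilon^2$. In that case \eqref{eqn:D_formula} gives $D^*D \geq 1 - \sqrt{1-\varepsilon^2} \geq \frac12\varepsilon^2$.
\end{proof}

\subsection{Pairs of unitaries} \label{subsec:pairs}

Let $\omega = e^{\pi i/3}$ and $\phi \in \mathbf{R}$. A \emph{$\phi$-pair} is a pair $(R,W)$ of unitaries on a Hilbert space such that
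\begin{align} \label{eqn:pair}
R^6 = 1, \qquad W^2 = 1, \qquad (WR)^3 = e^{i\phi}.
\end{align}
For $j \in \mathbf{Z}/6\mathbf{Z}$, let $P_j = \frac16 \sum_{k=0}^5 \omega^{-jk} R^k$ be the projection onto the $\omega^j$-eigenspace of $R$. For $J \subseteq \mathbf{Z}/6\mathbf{Z}$, let $P_J = \sum_{j \in J} P_j$.

On $\mathcal{F}$, the operators $R = R_\omega$ and $W = R^3 U_\beta$ form a $\phi$-pair with
\[
\phi = \phi(\beta) = \tfrac{\sqrt3}{2} |\beta|^2.
\]
Indeed, put $\alpha = \omega\beta$. By \eqref{eqn:commutation}, $WR = R^4 U_\alpha$ and $(WR)^3 = U_{\omega^2\alpha} U_{\omega^4\alpha} U_\alpha = e^{i\phi(\beta)}$.

Most of the work lies in the next proposition.

\begin{prop} \label{prop:kernel}
Let $(R,W)$ be a $\phi$-pair. Define $r$ as in Theorem \ref{thm:six}, with $\theta = \dist(\phi/\pi, \mathbf{Z})$, and let $J$ consist of $r$ consecutive classes. If $P_J v = v$ and $P_J W v = 0$, then $v = 0$.
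\end{prop}

We first normalize $\phi$ and $J$. The pair $(R,-W)$ is a $(\phi+\pi)$-pair. The pair $(R^{-1},W)$ is a $(-\phi)$-pair, because $WR^{-1}$ is conjugate to $(WR)^{-1}$; this substitution replaces $J$ by $-J$. Finally, $(\omega^{-1}R,-W)$ is a $\phi$-pair, and this substitution translates $J$ by one step. It therefore suffices to treat three cases:
\begin{align*}
J &= \{0\} && \text{with } \tfrac{\pi}{3} < \phi \leq \tfrac{\pi}{2}, \\
J &= \{0,1\} && \text{with } 0 \leq \phi < \tfrac{\pi}{3}, \\
J &= \{-1,0,1\} && \text{with } \phi = \tfrac{\pi}{3}.
\end{align*}
We do so in Sections \ref{subsec:one} through \ref{subsec:three}.

\subsection{A moment identity}

Fix $v$ as in Proposition \ref{prop:kernel}. For integers $a,b,j$, put $v_a = P_a v$ and
\[
G_j^{a,b} = \re \langle P_j W v_a, P_j W v_b \rangle,
\qquad
\lambda_{a,b} = \tfrac13 \re \langle W v_a, v_b \rangle.
\]
Both are symmetric in $a,b$. Define
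\[
\gamma(t) = \cos\Big(\phi - \frac{\pi t}{3}\Big),
\qquad \text{so that} \qquad
\gamma(t+3) = -\gamma(t).
\]

\begin{lem} \label{lem:moment}
There are real numbers $\rho_{a,b}$ and $\sigma_{a,b}$ such that for all $j$,
\begin{align} \label{eqn:moment}
G_j^{a,b} = \tfrac16 \re\langle v_a,v_b \rangle + \lambda_{a,b}\, \gamma(a+b+j) + \rho_{a,b}\, \gamma\big(\tfrac{a+b}{2} + 2j\big) + \sigma_{a,b} (-1)^j.
\end{align}
The first term vanishes unless $a \equiv b \bmod 6$.
\end{lem}

\begin{proof}
The Fourier coefficients of the real sequence $j \mapsto G_j^{a,b}$ are
\[
m_k = \sum_{j=0}^5 \omega^{jk} G_j^{a,b}
= \tfrac12 \big( \langle WR^kW v_a, v_b \rangle + \langle WR^kW v_b, v_a \rangle \big).
\]
In particular $m_0 = \re\langle v_a,v_b\rangle$, $m_{-k} = \overline{m_k}$, and $m_3$ is real. Rearranging the last relation in \eqref{eqn:pair} and then squaring,
\[
WRW = e^{i\phi} R^{-1} W R^{-1}
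\qquad \text{and} \qquad
WR^2W = e^{2i\phi} R^{-1} (W R^{-2} W) R^{-1}.
\]
For any operator $X$, we have $\langle R^{-1} X R^{-1} v_a, v_b \rangle = \omega^{-a-b} \langle X v_a, v_b \rangle$. Hence
\[
m_1 = 3\lambda_{a,b}\, e^{i\phi} \omega^{-a-b}
\qquad \text{and} \qquad
m_2 = e^{2i\phi} \omega^{-a-b}\, \overline{m_2}.
\]
The second equation says that $m_2 = 3\rho_{a,b}\, e^{i\phi - \pi i(a+b)/6}$ for some real $\rho_{a,b}$. Now substitute into the inversion formula
\[
6\, G_j^{a,b} = m_0 + 2\re(m_1 \omega^{-j}) + 2\re(m_2 \omega^{-2j}) + (-1)^j m_3. \qedhere
\]
\end{proof}

We will repeatedly use the following three facts.
\begin{enumerate}
\item[(i)] For $a,j \in J$, one has $\sum_{b \in J} \lambda_{a,b} = 0$ and $\sum_{b \in J} G_j^{a,b} = 0$. This follows from $P_J W v = 0$.
\item[(ii)] One has $G_j^{a,a} = \|P_j W v_a\|^2 \geq 0$. If $G_a^{a,a} = 0$, then $\lambda_{a,a} = 0$.
\item[(iii)] If $\lambda_{a,a} = \rho_{a,a} = 0$ and $G_0^{a,a} = G_1^{a,a} = 0$, then $v_a = 0$. Indeed, $G_j^{a,a}$ then depends only on the parity of $j$, so it vanishes for all $j$.
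\end{enumerate}
It is convenient to abbreviate
\[
K = \sqrt3 \cos\big(\phi - \tfrac{\pi}{6}\big), \qquad
L = \sqrt3 \cos\big(\phi + \tfrac{\pi}{6}\big), \qquad
M = K - L = \sqrt3 \sin\phi.
\]
Then
\begin{equation} \label{eqn:gamma_values}
\begin{gathered}
\gamma(0) + \gamma(1) = K, \qquad \gamma(0) - \gamma(2) = L, \qquad \gamma(1) + \gamma(2) = M, \\
\sqrt3\,\gamma(\tfrac12) = K, \qquad \sqrt3\,\gamma(\tfrac52) = -L, \qquad \sqrt3\,\gamma(\tfrac92) = -M.
\end{gathered}
\end{equation}

\subsection{One residue class} \label{subsec:one}

Let $J = \{0\}$ and $\frac{\pi}{3} < \phi \leq \frac{\pi}{2}$, so $K > 0 > L$. We have $G_0^{0,0} = 0$ and $\lambda_{0,0} = 0$. Subtracting the $j = 0$ instance of \eqref{eqn:moment} from the instances $j = 2,4$ gives
\[
G_2^{0,0} = -K\rho_{0,0}
\qquad \text{and} \qquad
G_4^{0,0} = -L\rho_{0,0}.
\]
Both are nonnegative, so both vanish. Thus $P_j W v = 0$ for all even $j$, which means that $R^3 W v = -Wv$.

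Put $A = R^3W$. Then $Av = -Wv$ and $A^2 v = -R^3 v = -v$. Since $Rv = v$, the conjugates $A_k = R^{2k} A R^{-2k}$ also satisfy $A_k^2 v = -v$. The operators $AR^2$ and $AR^4$ are conjugate to $WR^{-1}$ and $WR$, respectively, so
\[
A_0 A_1 A_2 = (AR^2)^3 = e^{-i\phi}
\qquad \text{and} \qquad
A_0 A_2 A_1 = (AR^4)^3 = e^{i\phi}.
\]
It follows that $A_0 = e^{-i\phi}(A_1A_2)^{-1}$ and $A_2A_1 = e^{2i\phi} A_1A_2$. Therefore $A_0^2 A_1^2 A_2^2 = e^{-4i\phi}$. Applying this to $v$ gives $-v = e^{-4i\phi} v$. Since $\frac{4\pi}{3} < 4\phi \leq 2\pi$, we conclude that $v = 0$.

\subsection{Two residue classes} \label{subsec:two}

Let $J = \{0,1\}$ and $0 \leq \phi < \frac{\pi}{3}$, so $K, L > 0$ and $M \geq 0$. Write
\[
x_j = G_j^{0,0}, \qquad y_j = G_j^{1,1}, \qquad z_j = G_j^{0,1}.
\]
By (i), there are numbers $g_0, g_1 \geq 0$ and $\lambda \in \mathbf{R}$ with
\[
x_j = y_j = -z_j = g_j \quad (j = 0,1)
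\qquad \text{and} \qquad
\lambda_{0,0} = \lambda_{1,1} = -\lambda_{0,1} = \lambda.
\]
Put $\rho = \rho_{0,0}$, $\rho' = \rho_{1,1}$, and $\kappa = \rho_{0,1}/\sqrt3$. From each instance of \eqref{eqn:moment}, subtract the instance with $j \in \{0,1\}$ of the same parity. By \eqref{eqn:gamma_values}, this gives
\begin{equation} \label{eqn:table}
\begin{aligned}
x_2 &= g_0 - L\lambda - K\rho, \\
x_3 &= g_1 - K\lambda + L\rho, & \quad y_3 &= g_1 + L\lambda + K\rho', & \quad z_3 &= -g_1 + M\lambda + (K+L)\kappa, \\
x_4 &= g_0 - K\lambda - L\rho, & y_4 &= g_0 + L\lambda - K\rho', & z_4 &= -g_0 + M\lambda - (K+L)\kappa.
\end{aligned}
\end{equation}
Adding the formulas \eqref{eqn:moment} for $z_0$ and $z_1$ gives one more relation:
\begin{align} \label{eqn:g_sum}
g_0 + g_1 = M\mu, \qquad \text{where} \qquad \mu = \lambda - \kappa.
\end{align}

We claim that $g_0 = g_1 = 0$. This is clear from \eqref{eqn:g_sum} if $M = 0$, so assume $M > 0$. Then $\mu \geq 0$, and hence $h = g_1 + L\mu \geq 0$. By \eqref{eqn:table} and \eqref{eqn:g_sum},
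\begin{align*}
0 &\leq \tfrac12 \|P_3 W(v_0+v_1)\|^2 + \tfrac12 \|P_4 W(v_0-v_1)\|^2 \\
&= \tfrac12 (x_3 + y_3 + x_4 + y_4) + z_3 - z_4 \\
&= g_0 - g_1 + (K+3L)\kappa \\
&= (K+3L)\lambda - 2g_1 - 4L\mu.
\end{align*}
In particular $2h \leq (K+3L)\lambda$. In the other direction,
\[
0 \leq L x_2 + K x_3 = L g_0 + K g_1 - (K^2+L^2)\lambda = Mh - (K^2+L^2)\lambda.
\]
Eliminating $\lambda$ between these two inequalities,
\[
0 \geq \big( 2(K^2+L^2) - (K+3L)M \big) h = (M^2 + 4L^2)\, h.
\]
Thus $h = 0$. Since $L > 0$, this forces $g_1 = \mu = 0$, and then $g_0 = 0$ by \eqref{eqn:g_sum}. The claim is proved.

Now $\lambda = 0$ by (ii). The nonnegativity of $x_2 = -K\rho$ and $x_3 = L\rho$ gives $\rho = 0$. The nonnegativity of $y_3 = K\rho'$ and $y_4 = -K\rho'$ gives $\rho' = 0$. By (iii), $v_0 = v_1 = 0$.

\subsection{Three residue classes} \label{subsec:three}

Let $J = \{-1,0,1\}$ and $\phi = \frac{\pi}{3}$. Then
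\begin{align*}
\big(\gamma(0), \gamma(1), \dots, \gamma(5)\big) &= \tfrac12\, (1,2,1,-1,-2,-1), \\
\big(\gamma(\tfrac12), \gamma(\tfrac32), \dots, \gamma(\tfrac{11}{2})\big) &= \tfrac{\sqrt3}{2}\, (1,1,0,-1,-1,0).
\end{align*}
In each of the following combinations, all terms of \eqref{eqn:moment} cancel except the one containing $\lambda_{a,b}$:
\begin{align*}
\tfrac32 \lambda_{1,1} &= G_{-1}^{1,1} - G_1^{1,1}, \\
\tfrac32 \lambda_{0,1} &= G_{-1}^{0,1} + G_0^{0,1}, \\
\tfrac32 \lambda_{-1,1} &= 2G_{-1}^{-1,1} + 3G_0^{-1,1} + G_1^{-1,1}, \\
\tfrac32 \lambda_{-1,0} &= -G_{-1}^{-1,0} - 2G_0^{-1,0} - G_1^{-1,0}, \\
\tfrac32 \lambda_{-1,-1} &= G_2^{-1,-1} - G_0^{-1,-1}.
\end{align*}
This time, write
\[
x_j = G_j^{-1,-1}, \qquad y_j = G_j^{1,1}, \qquad z_j = G_j^{-1,1}.
\]
By (i), for $j \in J$ we have $G_j^{0,1} = -y_j - z_j$ and $G_j^{-1,0} = -x_j - z_j$. Also by (i), the first three of the five combinations sum to zero, and so do the last three. These two statements read
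\begin{gather*}
z_{-1} + 2z_0 + z_1 - y_0 - y_1 = 0, \\
x_{-1} + x_0 + x_1 + x_2 + 3z_{-1} + 5z_0 + 2z_1 = 0.
\end{gather*}
Subtracting three times the first from the second,
\[
x_{-1} + x_2 + (x_0 - z_0 + 3y_0) + (x_1 - z_1 + 3y_1) = 0.
\]
By Cauchy--Schwarz, $|z_j| \leq \frac12(x_j + y_j)$. Therefore
\[
x_{-1} = x_0 = x_1 = x_2 = 0
\qquad \text{and} \qquad
y_0 = y_1 = 0.
\]

By (ii), $\lambda_{-1,-1} = \lambda_{1,1} = 0$. Then \eqref{eqn:moment} gives $\frac32 \rho_{-1,-1} = x_1 - x_{-1} = 0$. It also gives $y_2 = -\frac32\rho_{1,1}$ and $y_3 = \frac32\rho_{1,1}$, so $\rho_{1,1} = 0$ by nonnegativity. By (iii), $v_{-1} = v_1 = 0$. Now (i) shows that $\lambda_{0,0} = 0$ and $G_j^{0,0} = 0$ for $j \in J$. Finally $\frac32\rho_{0,0} = G_1^{0,0} - G_{-1}^{0,0} = 0$, so $v_0 = 0$ by (iii). This finishes the proof of Proposition \ref{prop:kernel}.

\subsection{Completing the proof of Theorem \ref{thm:six}}

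Fix $\phi \in \mathbf{R}$ and a set $J$ as in Proposition \ref{prop:kernel}. Let $E \subseteq \mathbf{N}$ be the union of the classes in $J$, so that $P = P_J$ on $\mathcal{F}$. We claim that there is $\varepsilon > 0$ such that
\begin{align} \label{eqn:local_gap}
\|PWv\| \geq \varepsilon \|v\|
\qquad \text{whenever} \qquad
v \in \Ran P \ \text{ and } \ |e^{i\phi(\beta)} - e^{i\phi}| < \varepsilon.
\end{align}
If not, there are $\beta_n \in \mathbf{C}$ and unit vectors $v^{(n)} \in \Ran P$ such that $e^{i\phi(\beta_n)} \to e^{i\phi}$ and $P W_n v^{(n)} \to 0$, where $W_n = R_{-1} U_{\beta_n}$. On the ultrapower of $\mathcal{F}$, the sequences $(R_\omega)$ and $(W_n)$ define a $\phi$-pair $(R,W)$. The sequence $(v^{(n)})$ defines a unit vector $v$ with $P_J v = v$ and $P_J W v = 0$. This contradicts Proposition \ref{prop:kernel}.

Taking $\phi = \phi(\beta)$ in \eqref{eqn:local_gap} and applying Lemma \ref{lem:reduction} proves the first assertion of the theorem. For the second, cover the unit circle by finitely many of the arcs in \eqref{eqn:local_gap}, and let $\varepsilon_0$ be the smallest $\varepsilon$ which occurs. By Lemma \ref{lem:reduction}, we may take $c = \varepsilon_0/\sqrt2$.

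\section{Even period case: proof of Theorem \ref{thm:even}}

Let $E$ be a residue class modulo $2q$, let $\zeta = e^{\pi i/q}$, and put $A_a = U_{\zeta^{2a}\beta}$ for $0 \leq a < q$. The $2q$th roots of unity are the numbers $\pm\zeta^{2a}$. For $v \in \Ran P$, formulas \eqref{eqn:P_Fourier} and \eqref{eqn:commutation} therefore give
\[
P U_\beta v = \frac{1}{2q} \sum_{k=0}^{2q-1} R_\zeta^k U_\beta R_\zeta^{-k} v = \frac{1}{2q} Hv,
\qquad \text{where} \qquad
H = \sum_{a=0}^{q-1} (A_a + A_a^{-1}).
\]
Since $\|PWv\| = \|PU_\beta v\|$, it suffices by Lemma \ref{lem:reduction} to show that $H$ is bounded below on $\mathcal{F}$.

Set $\chi_k = e^{2i|\beta|^2\sin(2\pi k/q)}$. Using \eqref{eqn:commutation}, together with $A_a^2 = U_{2\zeta^{2a}\beta}$ and $\sum_a \zeta^{2a} = 0$, we find that
\[
A_a A_b = \chi_{b-a} A_b A_a
\qquad \text{and} \qquad
A_0^2 A_1^2 \cdots A_{q-1}^2 = \prod_{a<b} \chi_{b-a}^2.
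\]
Because $\chi_{q-k} = \overline{\chi_k}$, condition \eqref{eqn:near_anti} gives $|\chi_k + 1| < \delta$ for all $0 < k < q$.

Suppose no $\delta > 0$ works. Then there is a sequence of values of $\beta$ along which each of these $\chi_k$ tends to $-1$, and for each of which $H$ is not bounded below. In the ultrapower we obtain unitaries $A_0,\dots,A_{q-1}$ and a unit vector $v$ with
\[
A_a A_b = -A_b A_a \quad (a \neq b), \qquad
A_0^2 \cdots A_{q-1}^2 = 1, \qquad
\sum_a (A_a + A_a^{-1}) v = 0.
\]
The self-adjoint operators $A_a + A_a^{-1}$ anticommute in pairs, so
\[
\sum_a \|(A_a + A_a^{-1}) v\|^2 = \Big\| \sum_a (A_a + A_a^{-1}) v \Big\|^2 = 0.
\]
Hence $A_a^2 v = -v$ for every $a$. It follows that $v = A_0^2 \cdots A_{q-1}^2 v = (-1)^q v = -v$, a contradiction.

It remains to prove the density statement. Since $q$ is prime, the primitive $q$th roots of unity are linearly independent over $\mathbf{Q}$. Hence so are the numbers $\sin(2\pi k/q)$ with $1 \leq k \leq \frac{q-1}{2}$. By the Kronecker--Weyl theorem, the curve $t \mapsto (e^{2it\sin(2\pi k/q)})_k$ is equidistributed in the torus of dimension $\frac{q-1}{2}$. Condition \eqref{eqn:near_anti} asks that at time $t = |\beta|^2$ this curve lie in a fixed nonempty open set, so it holds on an open set of times of positive density.

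\section{Prime power case: proof of Theorem \ref{thm:prime_power}}

\subsection{Sums of rigid motions} \label{subsec:motions}

In this subsection $p$ is any positive integer. Let $\zeta = e^{2\pi i/p}$. By \eqref{eqn:commutation}, the unitaries
\[
g = t\, U_\alpha R_\zeta^k
\qquad \text{with} \qquad
|t| = 1, \quad \alpha \in \beta\mathbf{Z}[\zeta], \quad k \in \mathbf{Z}/p\mathbf{Z}
\]
form a group $\Gamma$. The \emph{motion} of $g$ is the map $z \mapsto \alpha + \zeta^{-k} z$. Taking motions is a homomorphism, and its kernel consists of the scalars.

Let $\psi_z = U_z e_0$. These are unit vectors with $|\langle \psi_z, \psi_w \rangle| = e^{-\frac12|z-w|^2}$, and they tend weakly to zero as $z \to \infty$. If the motion of $g$ takes $z$ to $w$, then $g\psi_z$ is a unimodular multiple of $\psi_w$.

\begin{lem} \label{lem:coefficients}
Let $X = \sum_i c_i g_i$ be a finite sum, where the $g_i \in \Gamma$ have distinct motions. Then $|c_i| \leq \|X + C\|$ for every $i$ and every compact operator $C$.
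\end{lem}

\begin{proof}
Let $g \in \Gamma$ be nonscalar. If its motion is a rotation, then $\langle g\psi_z, \psi_z \rangle \to 0$ as $z \to \infty$. Otherwise $g = tU_\alpha$ with $\alpha \neq 0$, and
\[
\langle g\psi_z, \psi_z \rangle = t e^{-\frac12|\alpha|^2} e^{-2i\im(\alpha\bar z)}.
\]
In both cases, the average of this function over the disc $\{|z| < n\}$ tends to zero as $n \to \infty$. Also $\|C\psi_z\| \to 0$ as $z \to \infty$. So the average of $\langle g_i^{-1}(X+C)\psi_z, \psi_z \rangle$ over the same disc tends to $c_i$. Every such average is bounded in absolute value by $\|X+C\|$.
\end{proof}

In particular, elements of $\Gamma$ with distinct motions are linearly independent. For $X$ as in the lemma, with $g_i = t_i U_{\alpha_i} R_\zeta^{k_i}$, we may therefore define
\[
\|X\|_{1,s} = \sum_i |c_i| (1 + |\alpha_i|)^s \qquad (s \geq 0).
\]

\begin{lem} \label{lem:powers}
Let $X$ lie in the linear span of $\Gamma$, and suppose $\|X + C\| < 1$ for some compact $C$. Then for every $s \geq 0$, the norms $\|X^n\|_{1,s}$ tend to zero exponentially as $n \to \infty$.
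\end{lem}

\begin{proof}
Choose $m$ so that each $\alpha_i$ occurring in $X$ has the form $\beta \sum_{a=0}^{p-1} n_a \zeta^a$, with $n_a \in \mathbf{Z}$ and $\sum_a |n_a| \leq m$. Rotation permutes the $n_a$, so the terms of $X^n$ have the same form with $\sum_a |n_a| \leq mn$. Thus $X^n$ has at most $p(2mn+1)^p$ terms, each with $|\alpha| \leq mn|\beta|$. Since $(X+C)^n - X^n$ is compact, Lemma \ref{lem:coefficients} bounds every coefficient of $X^n$ by $\|X+C\|^n$. Hence
\[
\|X^n\|_{1,s} \leq p(2mn+1)^p (1 + mn|\beta|)^s \|X+C\|^n. \qedhere
\]
\end{proof}

\begin{rem} \label{rem:sharp}
We can now justify the comment after Theorem \ref{thm:six}. Let $\beta \neq 0$, and let $E$ be the union of a set $J$ of classes modulo $6$. The motions of $R_\omega$ and $W$ generate the $(2,3,6)$ triangle group, whose defining relations are \eqref{eqn:pair} modulo scalars. So every $\phi(\beta)$-pair defines a unitary representation of the group generated by $R_\omega$, $W$, and the unimodular scalars. If $E$ is complete, then $\|\Delta^n\|_{1,0} \to 0$, and hence $(P_J - WP_JW)^n \to 0$ for every $\phi(\beta)$-pair.

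On $\mathbf{C}^3$, take $R = \operatorname{diag}(1,\omega,-1)$ and $W = 1 - 2ww^*$, with $w = (\frac12, \frac{1}{\sqrt2}, \frac12)$. The unitary $WR$ has trace $0$ and determinant $\omega$, so $(WR)^3 = \omega$. This is therefore a $\frac{\pi}{3}$-pair. For $J = \{1\}$ and $J = \{1,2\}$, the second basis vector $v$ satisfies $P_J W v = 0$, so it is fixed by $P_J - WP_JW$. By the symmetries of Section \ref{subsec:pairs}, no single class and no union of two consecutive classes is complete when $\theta = \frac13$.
\end{rem}

\subsection{A trace which separates the two centers}

Put $\Lambda = (1-\zeta)\beta\mathbf{Z}[\zeta]$, and let $\Gamma_0 \subseteq \Gamma$ be the subgroup of elements $tU_\alpha R_\zeta^k$ with $\alpha \in \Lambda$. The motions of $\Gamma_0$ map $\Lambda$ onto itself. The group $\Gamma_0$ contains $R_\zeta$. It also contains
\[
R' = U_\beta^{-1} R_\zeta U_\beta,
\]
which is a unimodular multiple of $U_{(\bar\zeta-1)\beta} R_\zeta$.

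Fix $k \not\equiv 0 \bmod p$. If $g = tU_\alpha R_\zeta^k \in \Gamma_0$ has this exponent $k$, then its motion has a unique fixed point $z(g)$, and $\psi_{z(g)}$ is an eigenvector of $g$. If moreover $z(g) \in \Lambda$, let $\tau_k(g)$ be the corresponding eigenvalue. For all other $g \in \Gamma_0$, let $\tau_k(g) = 0$.

\begin{lem} \label{lem:trace}
The function $\tau_k$ extends to a linear functional on the span of $\Gamma_0$, with
\[
|\tau_k(X)| \leq \|X\|_{1,0}
\qquad \text{and} \qquad
\tau_k(XY) = \tau_k(YX).
\]
If $p$ is a prime power, $\beta \neq 0$, and $E$ has period $p$, then $\tau_k(\Delta) = \widehat{E}(k)$.
\end{lem}

\begin{proof}
We have $\tau_k(tg) = t\tau_k(g)$ and $|\tau_k(g)| \leq 1$. Together with linear independence, this gives the extension and the bound.

For the trace property, it is enough to check that $\tau_k(hgh^{-1}) = \tau_k(g)$ for $g,h \in \Gamma_0$. Conjugation does not change the exponent of $R_\zeta$, so we may assume that this exponent is $k$. Then $z(hgh^{-1})$ is the image of $z(g)$ under the motion of $h$, so it lies in $\Lambda$ if and only if $z(g)$ does. The vector $\psi_{z(hgh^{-1})}$ is a multiple of $h\psi_{z(g)}$, so the two eigenvalues agree.

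By \eqref{eqn:P_Fourier}, $P$ is a polynomial in $R_\zeta$, and $P'$ is the same polynomial in $R'$. Only the terms of degree $k$ can contribute to $\tau_k$. We have $z(R_\zeta^k) = 0$ with eigenvalue $1$, so $\tau_k(P) = \widehat{E}(k)$. On the other hand, $z((R')^k) = -\beta$. If $p$ is a power of the prime $\ell$, then the $p$th cyclotomic polynomial takes the value $\ell$ at $1$. So $\zeta \mapsto 1$ defines a ring homomorphism $\mathbf{Z}[\zeta] \to \mathbf{Z}/\ell\mathbf{Z}$. It kills $1-\zeta$, which is therefore not a unit. Thus $-\beta \notin \Lambda$, and $\tau_k(P') = 0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:prime_power}}

Let $E_1$ be sampling or interpolating for $\beta \neq 0$, and suppose that it differs in finitely many elements from a set $E$ of prime power period $p$. We must show that $E$ is empty or equal to $\mathbf{N}$.

Let $P,P',\Delta$ be the operators attached to $E$. Replacing $E$ by $E_1$ changes $\Delta$ by an operator of finite rank. By Lemma \ref{lem:reduction}, it follows that $\|\Delta + C\| < 1$ for some compact $C$. Lemma \ref{lem:powers} then gives $\|\Delta^n\|_{1,0} \to 0$.

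As for any two projections \cite{ASS}, the operator $\Delta^2$ commutes with $P$ and $P'$, and
\[
\Delta - \Delta^3 = PP'P - P'PP' = [PP', P'P].
\]
Thus $\Delta^{2n+1} - \Delta^{2n+3} = [\Delta^{2n} PP', P'P]$ is a commutator in the span of $\Gamma_0$. By Lemma \ref{lem:trace}, for every $k \not\equiv 0 \bmod p$ and every $n$,
\[
|\widehat{E}(k)| = |\tau_k(\Delta)| = |\tau_k(\Delta^{2n+1})| \leq \|\Delta^{2n+1}\|_{1,0}.
\]
Letting $n \to \infty$ shows that all these Fourier coefficients vanish. Hence the indicator function of $E$ is constant, as required.

\section{Schwartz and tempered case: proof of Theorem \ref{thm:Schwartz}}

Let $E$ be complete with period $p$, and let $\Gamma$ be as in Section \ref{subsec:motions}. The span of $\Gamma$ acts on all entire functions, by the formulas defining $U_\alpha$ and $R_\zeta$. For $s \in \mathbf{R}$, let $\mathcal{F}_s$ be the Banach space of entire functions for which the norm \eqref{eqn:N_s} is finite. Rotations preserve this norm, and
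\[
|U_\alpha f(z)| e^{-\frac12|z|^2} = |f(z-\alpha)| e^{-\frac12|z-\alpha|^2}.
\]
It follows that for every $X$ in the span of $\Gamma$,
\begin{align} \label{eqn:weighted}
N_s(Xf) \leq \|X\|_{1,|s|}\, N_s(f).
\end{align}

By \eqref{eqn:D_formula} and \eqref{eqn:P_Fourier}, both $D$ and $D^*$ lie in the span of $\Gamma$. On $\mathcal{F}$, we have $\|1 - D^*D\| = \|\Delta\| < 1$. Since $D$ is invertible on $\mathcal{F}$, the operator $DD^*$ is unitarily equivalent to $D^*D$, so $\|1 - DD^*\| < 1$ as well. By Lemma \ref{lem:powers} and \eqref{eqn:weighted}, the series
\[
\sum_{n=0}^\infty (1 - D^*D)^n
\qquad \text{and} \qquad
\sum_{n=0}^\infty (1 - DD^*)^n
\]
converge in the operator norm of $\mathcal{F}_s$, for every $s$. So $D$ has both a left and a right inverse on each $\mathcal{F}_s$. It is therefore a bijection of $\mathcal{S} = \bigcap_s \mathcal{F}_s$ and of $\mathcal{S}' = \bigcup_s \mathcal{F}_s$.

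For any entire $f$, the coefficients of $Df$ with respect to $(e_j)$ are the numbers \eqref{eqn:D_def}. It remains to recall the standard fact that an entire function $\sum_j a_j e_j$ lies in $\mathcal{S}$ (resp.\ $\mathcal{S}'$) if and only if $(a_j)$ decreases rapidly (resp.\ grows at most polynomially). In one direction this is Cauchy's estimate on $\{|z| = \sqrt{j}\}$ combined with Stirling's formula. In the other, it follows from Cauchy--Schwarz and the bound
\[
\sum_{j=0}^\infty (1+j)^{-s} \frac{|z|^{2j}}{j!} \leq C_s (1+|z|)^{-2s} e^{|z|^2},
\]
which holds for every $s \in \mathbf{R}$. This proves Theorem \ref{thm:Schwartz}.

\parskip 0em

\end{document}
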